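# Extension of valuations for arbitrary commutative semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolliver proved that valuations extend along an inclusion of unit-generated idempotent semirings, provided an integrality hypothesis called extensibility holds. We give a necessary and sufficient condition for a valuation to extend along an arbitrary homomorphism of commutative semirings. The only obstruction is a pair of linear equations in one unknown. It follows that Chevalley's extension theorem holds for all semifields, that valuations extend along pure and faithfully flat maps, and that every valuation on a semiring comes from a valued field. We also prove a valuative criterion for integral dependence in all semirings, and the fundamental inequality in characteristic one.

## 1. Introduction

### 1.1. Conventions

Semirings are commutative, have $0$ and $1$, and satisfy $0x=0$. A *semifield* is a nonzero semiring whose nonzero elements are invertible. A semiring is *idempotent* if $1+1=1$. It is then ordered by $x\le y\iff x+y=y$.

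As in [T, Definition 1.2], a *valuation* on a semiring $K$ is a map $v:K\to\Gamma\cup\{0\}$, with $\Gamma$ a totally ordered abelian group, such that

- **(V1)** $v(0)=0$, $v(1)=1$ and $v(xy)=v(x)v(y)$;
- **(V2)** $v(x+y)\le\max(v(x),v(y))$ and $v(x)\le\max(v(x+y),v(y))$.

Axiom (V2) gives
$$v(x+y)=v(x)\quad\text{whenever } v(y)<v(x)\text{ or }v(y)=0. \tag{1}$$
On rings these are the usual valuations. On idempotent semirings (V2) is equivalent to $v(x+y)=\max(v(x),v(y))$.

The *support* of $v$ is the ideal $v^{-1}(0)$. We write $\Gamma_v$ for the group generated by the nonzero values, and put $O_v=\{x:v(x)\le1\}$. Two valuations are *equivalent* if they induce the same preorder. Given a homomorphism $f:K\to L$, a valuation $w$ on $L$ *extends* $v$ if $w\circ f$ is equivalent to $v$. This means that $w\circ f=j\circ v$ for an embedding $j:\Gamma_v\to\Gamma_w$ of ordered groups. We usually omit $f$ and $j$.

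For an ideal $J$ of $L$, the quotient $L/J$ identifies $x$ and $y$ when $x+j=y+j'$ for some $j,j'\in J$.

### 1.2. Known results

Chevalley's theorem says that a valuation on a field extends to every larger field [EP]. The best extension theorem for semirings known to us is the following. An idempotent semiring is *unit-generated* if every element is a finite sum of units.

> **Theorem** (Tolliver [T, Theorem 8.12, Corollary 8.13]). Let $K\subseteq L$ be unit-generated idempotent semirings and $v$ a valuation on $K$. Suppose that $L$ is *extensible*: every element of $L$ that is quasi-integral over $O_v$ is integral over $O_v$. Then $v$ extends to $L$. In particular, $v$ extends if $L$ is an idempotent semifield.

The two notions of integrality are recalled in §5.3. Tolliver's proof uses the theory of prime congruences of Joó and Mincheva [JM].

Jun, Ray and Tolliver [JRT] later studied valuation spaces and integral closure of ideals in idempotent semirings. Friedenberg and Mincheva [FM] proved a Cayley–Hamilton theorem for idempotent semirings. They showed that the various notions of integrality differ in general, and gave conditions under which they agree and describe an intersection of valuation semirings. For other notions of valuation on a semiring, see [J].

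### 1.3. New results

For elements $a,b$ of a semiring $L$, write
$$a\approx b\quad\text{if there is } s\in L \text{ with}\quad a+s=b+s\quad\text{and}\quad as=bs.$$
If addition in $L$ is cancellative, then $\approx$ is equality. The same is true if multiplication by nonzero elements is cancellative: use the first equation when $s=0$ and the second otherwise. In particular, $\approx$ is equality in rings and in semifields.

**Theorem A.** *Let $f:K\to L$ be any homomorphism of semirings, and let $v$ be a valuation on $K$ with support $\mathfrak p$. The following are equivalent.*

1. *$v$ extends to a valuation on $L$.*
2. *$v$ extends to a seminorm on the $K$-module $L$. That is, there are a totally ordered abelian group $\Lambda\supseteq\Gamma_v$ and a map $\lambda:L\to\Lambda\cup\{0\}$ satisfying (V2), with $\lambda(1)=1$ and $\lambda(ax)=v(a)\lambda(x)$ for $a\in K$, $x\in L$.*
3. *If $a,b\in K$ and $a\approx b$ in $L/\mathfrak pL$, then $v(a)=v(b)$.*

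This removes idempotence, unit generation and injectivity from Tolliver's theorem, and replaces extensibility by an exact condition. Even in his setting that condition is strictly weaker than extensibility (Corollary 5.3 and Example 8.2). For rings it is the familiar condition $f^{-1}(\mathfrak pL)=\mathfrak p$.

For semifields we obtain the three classical forms of Chevalley's theorem.

**Theorem B.** *Let $F$ be any semifield and $R\subseteq F$ a subsemiring.*

1. *Let $I$ be an ideal of $R$ such that $1+i\ne j$ for all $i,j\in I$. Then there is a valuation $w$ on $F$ with $w\le1$ on $R$ and $w<1$ on $I$.*
2. *Let $\varphi:R\to\Omega$ be a homomorphism to an algebraically closed field. Then there are a valuation $w$ on $F$ with $R\subseteq O_w$ and an extension $O_w\to\Omega$ of $\varphi$ with kernel $\{x:w(x)<1\}$.*
3. *Every valuation on $R$ with zero support extends to $F$. In particular, every valuation on a semifield extends to every larger semifield.*

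Part (3) contains both Chevalley's theorem and Tolliver's theorem for idempotent semifields. It also covers semifields that are neither idempotent nor contained in a field.

The relation $\approx$ also governs integral dependence. Below, $M^i$ is the set of finite sums of products of $i$ elements of $M$.

**Theorem C.** *Let $R\subseteq L$ be any semirings, $M\subseteq L$ an $R$-submodule and $x\in L$. The following are equivalent.*

1. *For every valuation $w$ on $L$ with $w\le 1$ on $R$, there is $m\in M$ with $w(x)\le w(m)$.*
2. *For some $n\ge1$ and $a_i,b_i\in M^i$,*
$$x^n+a_1x^{n-1}+\dots+a_n\ \approx\ b_1x^{n-1}+\dots+b_n.$$

The case $M=R$ extends Krull's description of the intersection of valuation rings to all semirings. For earlier descriptions in the idempotent case, see [T, §6] and [FM]. With equality in place of $\approx$, condition (2) is the integrality condition of [JRT].

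Finally, we count extensions in characteristic one.

**Theorem D.** *Let $v$ be a valuation on an idempotent semiring $K$. Let $L$ be a $K$-algebra with $L=Kx_1+\dots+Kx_n$. Then*
$$\sum_w\,[\Gamma_w:\Gamma_v]\le n,$$
*where $w$ runs over the equivalence classes of extensions of $v$ to $L$.*

This is an analogue of the fundamental inequality for fields [CZ]. The bound is sharp, and it fails for general semifields (Example 8.3).

### 1.4. Method

We first show that $\approx$ is the only obstruction to finding a suitable map from $L$ to a semifield (§2). We then prove Chevalley's theorem in that semifield, using a subtraction-free determinant trick (§§3–4).

The twisted product in §2 comes from [BE, JM]. The maximality argument there is modelled on Joó and Mincheva's description of the radical of a congruence on an idempotent semiring [JM, Theorem 3.9]. When $K$ is a totally ordered idempotent semifield and $v$ is the identity, Theorem A can also be deduced from their theorem by compactness. Transferring matrix identities to semirings goes back to [RS]; see also [AGG]. The Zorn's lemma arguments in §4 follow Chevalley's. The equivalence of (1) and (2) in Theorem A is similar in spirit to the tropical Nullstellensatz of [GP].

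## 2. Mapping a semiring to a semifield

Let $L^{(2)}$ be the set $L\times L$ with componentwise addition and the *twisted product*
$$(a,b)(c,d)=(ac+bd,\ ad+bc).$$
This is the group semiring over $L$ of the group of order two. It is a commutative $L$-algebra with identity $(1,0)$.

Put $e=(1,1)$, let $\Delta=Le$ be the diagonal, and write $|(a,b)|=a+b$. The map $|\cdot|:L^{(2)}\to L$ is a homomorphism, and
$$\theta\delta=|\theta|\,\delta\qquad(\theta\in L^{(2)},\ \delta\in\Delta). \tag{2}$$
In particular $\Delta$ is an ideal. Call $\gamma=(a,b)$ *null* if $a\approx b$. This means that $\gamma+se\in\Delta$ and $s\gamma\in\Delta$ for some $s\in L$.

**Proposition 2.1.** *Let $\Sigma\subseteq L^{(2)}$ contain $(1,0)$ and be closed under the twisted product. The following are equivalent.*

1. *$\Sigma$ contains no null pair.*
2. *There is a homomorphism $g:L\to F$ to a semifield with $g(a)\ne g(b)$ for all $(a,b)\in\Sigma$.*

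*Proof.* Homomorphisms preserve $\approx$, and $\approx$ is equality in a semifield. So (2) implies (1).

Assume (1). Consider the ideals $J$ of $L$ such that no element of $\Sigma$ becomes null in $L/J$. The zero ideal is one of them. Nullity in $L/J$ involves only finitely many elements of $J$, so Zorn's lemma gives a maximal such ideal $J$. Replace $L$ by $L/J$ and $\Sigma$ by its image.

Now $\Sigma$ still contains no null pair. By maximality, for every $x\ne0$ some element of $\Sigma$ becomes null modulo $xL$. Thus there are $\beta\in\Sigma$, $t\in L$ and $\rho,\pi\in L^{(2)}$, depending on $x$, with
$$\beta+te+x\rho\in\Delta,\qquad t\beta+x\pi\in\Delta. \tag{3}$$

*Claim. If $x\ne0$ and $\alpha\in\Sigma$, then $x\alpha\notin\Delta$.*

Suppose $x\alpha\in\Delta$. Write $\alpha=(\alpha_1,\alpha_2)$, so that $x\alpha=x\alpha_1e$. Choose $\beta,t,\rho,\pi$ as in (3) and put $\gamma=\alpha\beta^2\in\Sigma$. Multiplying the first relation of (3) by $\alpha\beta$ gives
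$$\gamma+\big(t|\alpha||\beta|+x\alpha_1|\beta||\rho|\big)e\in\Delta. \tag{4}$$
Applying (2) with $\delta=x\alpha$ gives
$$x\gamma=|\beta|^2x\alpha\in\Delta,\qquad |\beta|\,x\alpha\beta\pi=|\beta|^2|\pi|\,x\alpha=|\pi|\,x\gamma.$$
Hence multiplying the second relation of (3) by $|\alpha||\beta|\alpha\beta$ gives
$$\big(t|\alpha||\beta|+x|\alpha||\pi|\big)\gamma\in\Delta. \tag{5}$$
Put
$$s=t|\alpha||\beta|+x\alpha_1|\beta||\rho|+x|\alpha||\pi|.$$
Adding $x|\alpha||\pi|e$ to (4) gives $\gamma+se\in\Delta$. Adding $\alpha_1|\beta||\rho|\,x\gamma\in\Delta$ to (5) gives $s\gamma\in\Delta$. So $\gamma$ is null. This contradiction proves the claim.

Next suppose $xy=0$ with $x\ne0$. Multiplying (3) by $y$ gives $y\beta+yte\in\Delta$ and $yt\beta\in\Delta$. By the claim, the second relation forces $yt=0$. The first then reads $y\beta\in\Delta$, which forces $y=0$. So $L$ has no zero divisors. Also $1\neq0$, since $(1,0)$ is not null.

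The localization $F$ of $L$ at $L\setminus\{0\}$ is therefore a semifield. Two elements $a,b$ have the same image in $F$ exactly when $xa=xb$ for some $x\ne0$. By the claim this never happens for $(a,b)\in\Sigma$. ∎

## 3. A determinant trick without subtraction

We write $\mathbf 1$ for the identity matrix.

**Lemma 3.1.** *For each $n\geq1$ there are polynomials $D^+,D^-$ with coefficients in $\mathbb N$, in the entries of two $n\times n$ matrices $A,B$, with the following properties.*

1. *$D^+-D^-=\det(\mathbf 1+A-B)$ as integer polynomials.*
2. *$D^+$ has constant term $1$ and $D^-$ has constant term $0$.*
3. *Suppose $A,B$ have entries in a semiring $L$, and $(\mathbf 1+A)\mathbf x=B\mathbf x$ for a vector $\mathbf x\in L^n$ with $x_1=1$. Then $D^+(A,B)\approx D^-(A,B)$.*

*Proof.* First let the entries of $A,B$ be indeterminates. Separating positive and negative coefficients, write
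$$\operatorname{adj}(\mathbf 1+A-B)=U-V,\qquad \det(\mathbf 1+A-B)=1+p-q.$$
Here $p,q$ and the entries of $U,V$ have coefficients in $\mathbb N$. Moreover $p,q$ and the entries of $V$ have no constant term. Put
$$G=U(\mathbf 1+A)+VB,\qquad H=UB+V(\mathbf 1+A).$$
The entries of $H$ have no constant term. The adjugate identity says $G-H=(1+p-q)\mathbf 1$, that is,
$$(1+p)\mathbf 1+H=q\mathbf 1+G. \tag{6}$$
Both sides have coefficients in $\mathbb N$, so (6) holds in every semiring. Let $c=\sum_{i,j}H_{ij}$, and put
$$D^+=1+p+c,\qquad D^-=q+c.$$
Properties (1) and (2) are clear.

In the situation of (3),
$$G\mathbf x=UB\mathbf x+V(\mathbf 1+A)\mathbf x=H\mathbf x.$$
So (6) gives
$$(1+p)x_i+(H\mathbf x)_i=qx_i+(H\mathbf x)_i\qquad(1\le i\le n). \tag{7}$$
Put $y=\sum_kx_k$ and $s=cy=\sum_{i,j,k}H_{ij}x_k$. Both $(H\mathbf x)_1$ and $\sum_i(H\mathbf x)_i$ are subsums of this expression for $s$.

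Take (7) for $i=1$, and add $c$ and the remaining terms of $s$ to both sides. This gives $D^++s=D^-+s$.

Now sum (7) over $i$, and add the remaining terms of $s$ to both sides. This gives $(1+p)y+cy=qy+cy$, that is, $D^+y=D^-y$. Multiplying by $c$ gives $D^+s=D^-s$. ∎

## 4. Chevalley's theorem for semifields

Let $F$ be a semifield. For an additive submonoid $M\subseteq F$, put
$$\overline M=\{x\in F: x+m=m'\text{ for some }m,m'\in M\}.$$
This is an additive submonoid containing $M$. We use two elementary facts.

First, $\overline{\overline M}=\overline M$. Indeed, if $x+y=z$, $y+m_1=m_2$ and $z+m_3=m_4$, then $x+m_2+m_3=m_1+m_4$.

Second, if $MN\subseteq P$, then $\overline M\,\overline N\subseteq\overline P$. Indeed, $\overline MN\subseteq\overline P$ is immediate. Apply the same observation to the second factor and use the first fact.

**Lemma 4.1.** *Let $O\subseteq F$ be a subsemiring with $\overline O=O$. Suppose that $x\in O$ or $x^{-1}\in O$ for each $x\in F^\times$. Then $O=O_w$ for a valuation $w$ on $F$, and $\{x:w(x)<1\}$ is the set of non-units of $O$.*

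*Proof.* Order $F^\times/O^\times$ by $[x]\le[y]\iff x/y\in O$. This is a totally ordered group. Let $w$ be the quotient map, with $w(0)=0$. Only (V2) needs proof.

We must show that if two of the three elements $x,y,x+y$ have value at most $w(z)$, then so does the third. This is clear if $z=0$. Otherwise divide by $z$, and use that $O$ is closed under addition and that $\overline O=O$. ∎

*Proof of Theorem B(1).* Consider pairs $(R',I')$, where $R'\supseteq R$ is a subsemiring of $F$ and $I'\supseteq I$ is an ideal of $R'$ with $1\notin\overline{I'}$. The pair $(R,I)$ is one of them. By Zorn's lemma there is a pair $(O,J)$ that is maximal under componentwise inclusion. By the two facts above, $(\overline O,\overline J)$ is also such a pair. Hence $\overline O=O$.

Let $x\in F^\times$, and suppose that neither $x$ nor $x^{-1}$ lies in $O$. Apply maximality to $(O[x],J[x])$ and to $(O[x^{-1}],J[x^{-1}])$. We obtain relations
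$$1+P(x)=Q(x),\qquad 1+P^*(x^{-1})=Q^*(x^{-1}),$$
where the four polynomials have coefficients in $J$ and degree at most $n$, for some $n\geq 1$.

Multiply the first relation by $x^i$ for $0\le i<n$, and the second by $x^i$ for $n\le i<2n$. The resulting $2n$ equations have the form
$$(\mathbf 1+A)\mathbf x=B\mathbf x,\qquad \mathbf x=(1,x,\dots,x^{2n-1})^{T},$$
where $A,B$ have entries in $J$. Since $F$ is a semifield, Lemma 3.1 gives $D^+(A,B)=D^-(A,B)$. The left side lies in $1+J$ and the right side lies in $J$. This contradicts $1\notin\overline J$.

So Lemma 4.1 applies to $O$. The ideal $J$ contains no unit of $O$, so $w<1$ on $J$. ∎

*Proof of Theorem B(2).* By Zorn's lemma, extend $\varphi$ to a subsemiring $O\subseteq F$ so that it admits no further extension.

For $x\in\overline O$, choose $r,r'\in O$ with $x+r=r'$ and put $\varphi(x)=\varphi(r')-\varphi(r)$. This is well defined, because a second relation $x+t=t'$ gives $r'+t=t'+r$. It is clearly additive. It is multiplicative, because $x+r=r'$ and $y+t=t'$ give
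$$xy+(r't+rt')=r't'+rt.$$
By maximality, $\overline O=O$.

Similarly, $\varphi$ extends to the fractions $r/u$ with $r,u\in O$ and $\varphi(u)\ne0$. Hence $\varphi^{-1}(0)$ is the set of non-units of $O$. By Lemma 4.1, it remains to show that $x\in O$ or $x^{-1}\in O$ for each $x\in F^\times$.

Consider pairs of forms $P,Q\in O[X,Y]$ of degree $N$ with $P(x,1)=Q(x,1)$. Let $\mathcal J_N$ be the $\Omega$-span of the differences $P^\varphi-Q^\varphi$, where $\varphi$ is applied to the coefficients. Then $\mathcal J=\bigoplus_N\mathcal J_N$ is a homogeneous ideal of $\Omega[X,Y]$.

Suppose $\mathcal J$ has no zero in $\mathbb P^1(\Omega)$. By the projective Nullstellensatz, some $\mathcal J_N$ contains all forms of degree $N$. Choose $N+1$ of the differences that form a basis. Their coefficients give square matrices $A,B$ over $O$ with
$$A\mathbf x=B\mathbf x,\qquad \mathbf x=(1,x,\dots,x^N)^T,\qquad\det(A^\varphi-B^\varphi)\ne0.$$
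Since $(\mathbf 1+A)\mathbf x=(\mathbf 1+B)\mathbf x$, Lemma 3.1 gives $D^+(A,\mathbf 1+B)=D^-(A,\mathbf 1+B)$. Applying $\varphi$ gives $\det(A^\varphi-B^\varphi)=0$, a contradiction.

So $\mathcal J$ has a zero. If it is $(\xi:1)$, then homogenizing shows that every polynomial relation $P(x)=Q(x)$ over $O$ implies $P^\varphi(\xi)=Q^\varphi(\xi)$. Thus $x\mapsto\xi$ extends $\varphi$ to $O[x]$, and $x\in O$. If the zero is $(1:0)$, then in the same way $x^{-1}\mapsto0$ extends $\varphi$ to $O[x^{-1}]$, and $x^{-1}\in O$. ∎

Part (3) of Theorem B is a case of Corollary 5.1(a) below.

## 5. The extension criterion

### 5.1. Proof of Theorem A

The implication (1)⇒(2) is trivial.

*(2)⇒(3).* The seminorm $\lambda$ vanishes on $\mathfrak pL$. By (V2), adding an element of seminorm zero does not change the seminorm. So $\lambda$ descends to $L/\mathfrak pL$.

Suppose that $a+s=b+s$ and $as=bs$ in this quotient, with $v(a)\ne v(b)$. The second equation gives $v(a)\lambda(s)=v(b)\lambda(s)$, so $\lambda(s)=0$. The first then gives
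$$v(a)=\lambda(a+s)=\lambda(b+s)=v(b),$$
a contradiction.

*(3)⇒(1).* Let
$$\Sigma=\{(a,b)\in K^{(2)}:v(a)>v(b)\}.$$
This set contains $(1,0)$. If $(a,b),(c,d)\in\Sigma$, then equation (1) gives $v(ac+bd)=v(ac)>v(ad+bc)$. So $\Sigma$ is closed under the twisted product.

By hypothesis, no element of $\Sigma$ becomes null in $L/\mathfrak pL$. Proposition 2.1 gives a semifield $F$ and a homomorphism $g:L\to F$ such that $h=g\circ f$ satisfies
$$h(\mathfrak p)=0,\qquad h(a)\ne h(b)\ \text{ whenever } v(a)>v(b). \tag{8}$$
In particular $h(b)\ne0$ when $v(b)\ne0$. Put
$$R=\Big\{\frac{h(a)}{h(b)}:v(a)\le v(b),\ v(b)\ne0\Big\},\qquad I=\Big\{\frac{h(a)}{h(b)}:v(a)<v(b)\Big\}.$$
Then $R$ is a subsemiring of $F$ and $I$ is an ideal of $R$.

Suppose $1+h(a)/h(b)=h(a')/h(b')$, with $v(a)<v(b)$ and $v(a')<v(b')$. Then $h(bb'+ab')=h(a'b)$, while $v(bb'+ab')=v(bb')>v(a'b)$. This contradicts (8).

Theorem B(1) therefore gives a valuation $u$ on $F$ with $u\le1$ on $R$ and $u<1$ on $I$. Put $w=u\circ g$, and let $a,b\in K$. If $v(a)<v(b)$, then $w(a)<w(b)$. If $v(a)=v(b)\neq0$, then $h(a)/h(b)$ and its inverse lie in $R$, so $w(a)=w(b)$. If $v(a)=v(b)=0$, then $w(a)=w(b)=0$. Thus $w$ extends $v$. ∎

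### 5.2. Cases with no obstruction

Call $f:K\to L$ *pure* if every finite system
$$c_i+\sum_ja_{ij}X_j=d_i+\sum_jb_{ij}X_j$$
with coefficients in $K$ that is solvable in $L$ is solvable in $K$. This holds, for example, if there is a $K$-linear map $L\to K$ sending $1$ to $1$.

A module is *flat* if tensoring with it preserves finite limits. We use Lazard's theorem for semirings [K], in the form stated in [BJ, §3]: every map from a finitely presented module to a flat module factors through a finite free module.

**Corollary 5.1.** *In the notation of Theorem A, $v$ extends to $L$ in each of the following cases.*

- *(a) $f$ is injective, $\mathfrak p=0$, and $L$ is additively or multiplicatively cancellative.*
- *(b) $K$ is additively cancellative and $L$ is its ring of differences.*
- *(c) $f$ is pure.*
- *(d) $L$ is flat over $K$ and $\mathfrak pL\ne L$. This includes all faithfully flat $K$-algebras.*

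*Proof.* (a) Here $\approx$ is equality in $L$.

(b) The quotient $L/\mathfrak pL$ is a ring, and $\mathfrak pL=\mathfrak p-\mathfrak p$. So $a\approx b$ in this quotient means $a+p=b+p'$ for some $p,p'\in\mathfrak p$. Then $v(a)=v(b)$ by (1).

For (c) and (d), suppose that $v$ does not extend. By Theorem A there are $a,b\in K$ with $v(a)\ne v(b)$, and finitely many $p_k,p'_k,q_k,q'_k\in\mathfrak p$, such that the system
$$\begin{aligned}aZ+S+\sum_k p_kY_k&=bZ+S+\sum_k p'_kY_k,\\ aS+\sum_k q_kY_k&=bS+\sum_k q'_kY_k\end{aligned}\tag{9}$$
has a solution in $L$ with $Z=1$. On the other hand, every solution of (9) in $K$ has $Z\in\mathfrak p$. Indeed, the second equation forces $v(S)=0$, and then the first forces $v(Z)=0$. So $f$ is not pure, which proves (c).

(d) The solution in $L$ is a map to $L$ from the $K$-module with generators $Z,S,Y_k$ and relations (9). It factors through some $K^m$. Each coordinate gives a solution of (9) in $K$, so $Z$ maps to a vector with entries in $\mathfrak p$. Hence $1\in\mathfrak pL$, a contradiction.

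If $L$ is faithfully flat, then $K/\mathfrak p\ne0$ gives $L\otimes_KK/\mathfrak p\ne0$, so $\mathfrak pL\ne L$. ∎

**Corollary 5.2.** *Let $v$ be a valuation on any semiring $K$. There are a field $k$, a valuation $u$ on $k$ with $\Gamma_u\supseteq\Gamma_v$, and a multiplicative map $\iota:K\to k$ such that*
$$v(a_1+\dots+a_r)=u\big(\iota(a_1)+\dots+\iota(a_r)\big)$$
*for all $a_1,\dots,a_r\in K$. If $v$ is real-valued, then $u$ can be taken real-valued.*

*Proof.* Let $\mathbb N[K]$ be the monoid semiring of $(K,\cdot)$. Pull $v$ back along the natural map $\mathbb N[K]\to K$. By Corollary 5.1(b), the result extends to a valuation $w$ on the ring $\mathbb Z[K]$. Let $k$ be the fraction field of $\mathbb Z[K]/w^{-1}(0)$, with the induced valuation $u$ and the natural map $\iota$.

Suppose $\Gamma_v\subseteq\mathbb R_{>0}$. Let $H$ be the convex hull of $\Gamma_v$ in $\Gamma_w$, and let $H_0$ be the largest convex subgroup of $H$ meeting $\Gamma_v$ trivially. Any larger convex subgroup of $H$ contains $\Gamma_v$ and so equals $H$. Thus $H/H_0$ is archimedean. Hölder's theorem gives a monotone homomorphism $\theta:H\to\mathbb R_{>0}$ that is the identity on $\Gamma_v$.

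Since $w(x-y)\le\max(w(x),w(y))$ for $x,y\in\mathbb N[K]$, every value of $w$ lies in $H$ or below all of $H$. Put $\theta=0$ on the latter values. Then $\theta$ is monotone and multiplicative on the values of $w$. So $\theta\circ w$ is a real-valued extension, which we use in place of $w$. ∎

### 5.3. Tolliver's setting

Let $L$ be a unit-generated idempotent semiring and $R$ a subsemiring. Every nonzero element of $L$ lies above a unit. Hence $L$ has no zero divisors, and every valuation on $L$ has zero support. By [T, Propositions 5.2 and 6.5], an element $x\in L$ is

- *integral* over $R$ if and only if $x^n\le c_0+\dots+c_{n-1}x^{n-1}$ for some $n\geq1$ and $c_i\in R$;
- *quasi-integral* over $R$ if and only if $xs\le rs$ for some nonzero $s\in L$ and some $r\in R$.

**Corollary 5.3.** *Let $K\subseteq L$ be unit-generated idempotent semirings. A valuation $v$ on $K$ extends to $L$ if and only if every element of $K$ that is quasi-integral over $O_v$ in $L$ belongs to $O_v$.*

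*Proof.* Suppose $w$ extends $v$. If $xs\le rs$ with $s\ne0$ and $r\in O_v$, then $w(x)\le w(r)\le1$.

Suppose $v$ does not extend. Theorem A gives $a,b\in K$ and $s\in L$ with $v(a)>v(b)$, $a+s=b+s$ and $as=bs$. Then $s\ne0$, so $as\ne0$, and therefore $b\ne0$. Writing $b$ as a sum of units, we find $u\in K^\times$ with $v(u)=v(b)$. Now $(a/u)s=(b/u)s$ and $b/u\in O_v$. So $a/u$ is quasi-integral over $O_v$, although $v(a/u)>1$. ∎

An element of $K$ that is integral over $O_v$ lies in $O_v$, as one sees by applying $v$ to the defining inequality. So extensibility implies the condition of Corollary 5.3, and we recover Tolliver's theorem.

## 6. Proof of Theorem C

Put $N_0=0$ and $N_n=\sum_{i=1}^nM^ix^{n-i}$. These are $R$-submodules of $L$, and
$$x^mN_n\subseteq N_{m+n},\qquad N_mN_n\subseteq N_{m+n}. \tag{10}$$
Hence
$$\Sigma=\{(x^n+a,\ b):n\ge0,\ a,b\in N_n\}$$
contains $(1,0)$ and is closed under the twisted product. Condition (2) of the theorem says that $\Sigma$ contains a null pair. Allowing $n=0$ makes no difference, since $1\approx0$ only in the zero semiring.

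Suppose (1) fails. Then some valuation $w$ satisfies $w(m)<w(x)$ for all $m\in M$. In particular $w(x)\ne0$, and $w<w(x)^n$ on $N_n$. So the two entries of each pair in $\Sigma$ have different values. The argument for (2)⇒(3) in §5.1 shows that such a pair is not null. Thus (2) fails.

Conversely, suppose (2) fails. Proposition 2.1 gives a homomorphism $g:L\to F$ to a semifield that separates every pair in $\Sigma$. Since $(x,0)\in\Sigma$, we have $g(x)\ne0$. Put
$$I=\bigcup_{n\ge0}g(x)^{-n}g(N_n).$$
By (10), this is an increasing union, $R'=g(R)+I$ is a subsemiring of $F$, and $I$ is an ideal of $R'$.

A relation $1+i=j$ with $i,j\in I$ would give $g(x^n+a)=g(b)$ for some $a,b\in N_n$, which is excluded. By Theorem B(1) there is a valuation $u$ on $F$ with $u\le1$ on $R'$ and $u<1$ on $I$. Then $w=u\circ g$ is at most $1$ on $R$. Since $g(m)/g(x)\in I$, we have $w(m)<w(x)$ for all $m\in M$. Thus (1) fails. ∎

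## 7. Proof of Theorem D

The semiring $L$ is idempotent, so every extension $w$ of $v$ satisfies
$$w\Big(\sum_ja_jx_j\Big)=\max_j\,v(a_j)w(x_j)\qquad(a_j\in K). \tag{11}$$
Hence the nonzero values of $w$ map onto a finite submonoid of $\Gamma_w/\Gamma_v$. A finite submonoid of a group is a subgroup, and this one generates $\Gamma_w/\Gamma_v$. So $\Gamma_w/\Gamma_v$ is finite and every coset contains a value of $w$. We may therefore regard all the groups $\Gamma_w$ as subgroups of the divisible hull of $\Gamma_v$.

Put $S_w=\{j:w(x_j)\ne0\}$. This set is nonempty because $w(1)=1$.

*Step 1: if $S_w=S_{w'}$, then $w=w'$.* Let
$$C=\max_{j\in S_w}\frac{w(x_j)}{w'(x_j)},$$
and suppose the maximum is attained at $j=k$. By (11), $w(z)\le Cw'(z)$ for all $z\in L$. Taking $z=x_k^2$ gives $C^2\le C$, so $C\le1$. Hence $w\le w'$, and by symmetry $w=w'$.

*Step 2: assigning generators.* Let $w$ be an extension and $c\in\Gamma_w/\Gamma_v$. Put $y=\prod_{j\in S_w}x_j$, so that $w(y)\ne0$. Since every coset contains a value of $w$, there is $z\in L$ with $w(zy)\in c$.

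Write $zy=\sum_ja_jx_j$. By (11), we can choose an index $j=j(w,c)$ with $v(a_j)w(x_j)=w(zy)$. Then $v(a_j)\ne0$ and $w(x_j)\in c$.

Let $w'$ be any extension with $w'(x_j)\ne0$. Then $w'(zy)\ge v(a_j)w'(x_j)>0$, so $w'(y)\neq0$. We have shown that
$$w'(x_{j(w,c)})\ne0\ \Longrightarrow\ S_w\subseteq S_{w'}. \tag{12}$$

*Step 3: the assignment is injective.* Suppose $j(w,c)=j(w',c')=j$. Both $w(x_j)$ and $w'(x_j)$ are nonzero, so (12) gives $S_w=S_{w'}$. By Step 1, $w=w'$. Then $c=c'$, since both cosets contain $w(x_j)$.

There are therefore at most $n$ pairs $(w,c)$. ∎

## 8. Sharpness

The obstruction in Theorem A occurs over every nontrivially valued semifield that is not a field.

**Proposition 8.1.** *A valuation $v$ on a semifield $K$ extends to every semiring containing $K$ if and only if $K$ is a field or $\Gamma_v$ is trivial. In all other cases, $v$ fails to extend to a semiring $D(K)\supseteq K$ that has no zero divisors and is generated by two units as a $K$-module.*

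*Proof.* The support of $v$ is zero. If $K$ is a field, then every semiring containing it is a ring, and Corollary 5.1(a) applies.

Suppose $\Gamma_v$ is trivial. An obstruction would have the form $a\approx0$ with $a\in K^\times$. But $as=0$ forces $s=0$, and then $a+s=s$ forces $a=0$. So there is no obstruction.

Now suppose that $K$ is not a field. Then a sum of nonzero elements is nonzero, since otherwise $K$ would contain $-1$. Let $W\subseteq K^{(2)}$ be the set of pairs with both entries nonzero. It is stable under adding any pair and under multiplying by any nonzero pair. So collapsing $W$ to one point $\infty$ defines a quotient semiring
$$D(K)=\{0\}\cup K^\times\cup K^\times\varepsilon\cup\{\infty\},\qquad\varepsilon=(0,1).$$
It contains $K$, has no zero divisors, and is generated by the units $1$ and $\varepsilon$. For every $a\in K^\times$ we have $a+\infty=a\infty=\infty$. Hence $a\approx1$ for all $a\in K^\times$, and no valuation with nontrivial value group extends. ∎

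If $K$ is idempotent, then $D(K)$ is idempotent and unit-generated. So extensibility cannot simply be deleted from Tolliver's theorem.

**Example 8.2 (extensibility is not necessary).** Let $K=\Gamma\cup\{0\}$ with addition $\max$, where $\Gamma$ is nontrivial, and let $v$ be the identity. Embed $K$ diagonally in
$$L=\{(0,0)\}\cup\big(K^\times\times(D(K)\setminus\{0\})\big),$$
with componentwise operations. This idempotent semiring is unit-generated, since $(a,\infty)=(a,1)+(a,\varepsilon)$. The first projection extends $v$.

Take $t>1$ in $K$ and put $x=(1,t)$. Then $x\cdot(1,\infty)=(1,\infty)$, so $x$ is quasi-integral over $O_v$. It is not integral, since the second coordinate would give $t^n\le t^{n-1}$. So $L$ is not extensible.

**Example 8.3 (the limits of Theorem D).** Let $K=\mathbb Z_{\max}$ with the identity valuation, and let $L=\prod_{i=1}^m(\frac1{e_i}\mathbb Z)_{\max}$. Then $L$ is generated by $\sum e_i$ elements, and the projections are extensions of indices $e_i$. So equality can occur with any prescribed indices.

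Without idempotence, no bound in terms of $n$ exists, even for semifields. Let $L=\mathbb R(T)$. Let $K$ consist of $0$ and the functions whose Laurent expansions at $T=1,\dots,m$ all have the same order and positive leading coefficients. This is a subsemifield.

Given $r\in L$, put $h=\sum_{i=1}^m(T-i)^{-N}$. For large $N$, both $h$ and $r+h$ lie in $K$. Hence $1$ and $-1$ generate $L$ as a $K$-module. However, the $m$ inequivalent valuations given by the orders at $1,\dots,m$ have the same restriction to $K$.

**Example 8.4 (the rank may have to increase).** For fields, a real-valued valuation always has a real-valued extension. This fails for semifields. Let $K\subseteq\mathbb Q(T)$ consist of $0$ and the functions $r$ that are regular at $0$ with $r(0)>0$. Put $v(r)=|r(0)|_p$ for a prime $p$.

By Theorem B, $v$ extends to $\mathbb Q(T)$. Any extension $w$ satisfies $w(1+p^{-n}T)=1$, and hence $0<w(T)\le v(p)^n$ for all $n$. So no extension is real-valued.
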